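\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rz}{\mathbf{0}}
\newcommand{\ro}{\mathbf{1}}

\title{Tight Bicriteria Existence Theorems for Scheduling\\ on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The {\em makespan} and the {\em average completion time} pull a schedule in different directions. This note determines exactly how closely a single schedule can approach both optima on unrelated parallel machines, for every amount of slack in the makespan.

Each job $j$ has a weight $w_j\ge0$. If a schedule completes job $j$ at time $C_j$, its makespan is $\max_jC_j$ and its {\em cost} is $\sum_jw_jC_j$. An {\em $(\alpha,\beta)$-schedule} has makespan at most $\alpha$ times the minimum makespan and cost at most $\beta$ times the minimum cost. On {\em unrelated machines}, all jobs are available at time $0$, and job $j$ runs without interruption on one machine $i$, where it has size $p_{ij}\in(0,\infty]$. Identical machines and machines of different speeds are special cases. Given an assignment, the cost is minimized by {\em Smith's rule} \cite{Smith}: each machine runs its jobs, without idling, in nonincreasing order of weight divided by size.

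Stein and Wein \cite{SW} studied all scheduling problems in which a valid schedule can be truncated, and two valid schedules can be run one after the other with repeated jobs deleted. They obtained $(2,2)$-schedules, and then $(1.88,1.88)$-schedules, by cutting a minimum-cost schedule at a break-point and finishing with a minimum-makespan schedule. Aslam, Rasala, Stein and Young \cite{ARSY} optimized the break-point and obtained
\begin{equation}\label{eq:arsy}
\bigl(1+\rho,\ e^\rho/(e^\rho-1)\bigr)\text{-schedules}.
\end{equation}
They state this for $\rho\le1$, but their argument applies to every $\rho>0$. Rasala, Stein, Torng and Uthaisombut \cite{RSTU} treated other pairs of criteria and gave lower bounds. For $\rho<1$, (\ref{eq:arsy}) is already tight on one machine with release dates, and Proposition~\ref{prop:general} below records that it is tight for the general class at every $\rho$. Any improvement must therefore use more about the problem.

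For unrelated machines, (\ref{eq:arsy}) is the best earlier bound that we know. The $(2,3/2)$-algorithm of Kumar, Marathe, Parthasarathy and Srinivasan \cite{KMPS} is measured against the makespan and cost of one given schedule. We will see that this pair cannot be attained against the two separate optima. Gupta, Moondra and Singh \cite{GMS} approximate all symmetric norms of the completion times within a factor of $4$, and give an instance with unit weights and no $(1.13,1.13)$-schedule.

In this paper we find the optimal trade-off for unrelated machines. It is strictly better than (\ref{eq:arsy}) for every $\rho>0$. For large $\rho$, the relative excess cost falls from about $e^{-\rho}$ to $\Theta(e^{-c^*\rho})$, where $c^*\approx1.63$. As in \cite{ARSY}, we pass to a continuous problem and solve it together with its dual. The first new idea is to abandon the common break-point. A job that moves to its machine in the minimum-makespan schedule evicts some of the jobs there, and these evict others in turn. Each eviction also closes a gap, which benefits the jobs that stay. Optimizing this recursion gives an integral equation. The second idea deals with chains of evictions that return to an earlier machine: we draw all the evictions at once from a random spanning forest.

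We now turn to the details, starting with the integral equation. Consider continuous functions $H$ on $[0,\infty)$ with $H(t)/t$ bounded near $0$. For $y>0$ and $0\le t\le y$, put
\[
Q(t)=y(1+y)-(y-t)^2,\qquad
\kappa(t)=\frac{(y-t)H(t)}{Q(t)}+\frac{y(1+y)}{\sqrt{Q(t)}}\int_0^t\frac{H(s)}{Q(s)^{3/2}}\,ds .
\]
Define another such function $TH$ by $TH(0)=0$ and
\begin{equation}\label{eq:T}
TH(y)=y\min_{0\le t\le y}\Bigl\{1+\kappa(t)+\frac{(y-t)^2}{2Q(t)}\Bigr\}.
\end{equation}
If $H$ is locally Lipschitz, integration by parts gives
\begin{equation}\label{eq:kappa}
\sqrt{Q(t)}\,\kappa(t)=\int_0^tH'\,d\sqrt Q,\qquad\text{and so}\qquad
\kappa'=(H'-\kappa)\frac{y-t}{Q}\quad\text{a.e.}
\end{equation}
The map $H\mapsto\kappa$ is linear and monotone. For $H(t)=t$ it gives $\kappa(t)=1-\sqrt{y/Q(t)}\le1-(1+y)^{-1/2}$. Hence $T$ is monotone, and on each interval $[0,Y]$ it is a contraction for the norm $\sup|H(t)|/t$. So $T$ has a unique fixed point $H^*$, and $T^nH\to H^*$ for every $H$. In particular,
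\begin{equation}\label{eq:compare}
TH\le H\ \Rightarrow\ H^*\le H,\qquad\qquad TH\ge H\ \Rightarrow\ H^*\ge H .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\rho,y>0$. Every instance on unrelated machines has a $(1+\rho,\,1+1/y)$-schedule if and only if $\rho\ge H^*(y)/(1+y)$.
\end{theorem}

In this notation, (\ref{eq:arsy}) is the ``if'' statement with $(1+y)\ln(1+y)$ in place of $H^*(y)$. We compare the two functions in Theorem~\ref{thm:explicit}.

The operator $T$ describes the best way to insert a job of size $1$ on a machine filled with very small jobs. In the following lemma, $m(x)$ should be read as the fraction of the work at time $x$ that is evicted, and $K(b)$ as the work before time $b$ that stays.

\begin{lemma}\label{lem:profile}
Let $H$ be continuous and convex, with $H(0)=0$ and $H(t)\ge t$, and let $y\ge0$. There is a continuous $m:[0,\infty)\to[0,1]$ such that the functions
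\[
K(b)=\int_0^b(1-m(x))\,dx,\qquad
\Phi(b)=\frac y2K(b)^2-\frac{1+y}2b^2+\int_0^bH(ym(x))\,dx
\]
satisfy $\Phi(b)\le0$ and $\Phi(b)+y(1+K(b))\le TH(y)$ for all $b\ge0$.
\end{lemma}

\begin{proof}
For $y=0$ take $m=0$. Let $y>0$, and let $H'$ denote the right derivative. By (\ref{eq:kappa}),
\begin{equation}\label{eq:mono}
\sqrt{Q(t)}\,\bigl(H'(t)-\kappa(t)\bigr)=\sqrt y\,H'(0)+\int_{(0,t]}\sqrt Q\,dH' ,
\end{equation}
which is positive and nondecreasing in $t$. Thus $x(t)=\int_0^ty(H'-\kappa)/Q$ is increasing and bi-Lipschitz on $[0,y]$. Let $\tau$ attain the minimum in (\ref{eq:T}), and let $x_0=x(\tau)$. Let $t(x)$ be the inverse of $x(t)$ for $x\le x_0$, let $t(x)=\tau$ for $x\ge x_0$, and set $m(x)=t(x)/y$.

For $t\le\tau$ we have $(1-t/y)x'(t)=\kappa'(t)$, so $K(x(t))=\kappa(t)$. Hence
\[
\Phi'(x(t))=(y-t)\kappa(t)-(1+y)x(t)+H(t).
\]
The right side vanishes at $t=0$, and its derivative is $(H'-\kappa)\bigl(1+((y-t)^2-y(1+y))/Q\bigr)=0$. So $\Phi=\Phi'=0$ on $[0,x_0]$, and both inequalities hold there because $K\le\kappa(\tau)$.

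Beyond $x_0$ we have $\Phi''=-Q(\tau)/y$. For $b=x_0+\ell$, therefore, $\Phi(b)=-Q(\tau)\ell^2/(2y)\le0$ and
\[
\Phi(b)+y(1+K(b))=y(1+\kappa(\tau))+(y-\tau)\ell-\frac{Q(\tau)\ell^2}{2y}\le TH(y).
\]
Equality holds at $b=x_1:=x_0+y(y-\tau)/Q(\tau)$.
\end{proof}

The dual of this insertion problem supplies the worst instances. A {\em gadget} is an instance with a distinguished machine, its {\em port}, that has a schedule of makespan at most $1$ leaving the port empty. Let $G$ be its minimum cost. Let $G+U$ be its minimum cost after we add an {\em extra job} of weight $1$ that can run only on the port, where it has size $1$. Call a pair $(U_0,G_0)$ {\em realizable} if for every $\epsilon>0$ some gadget has $U\ge U_0-\epsilon$ and $G\le G_0+\epsilon$. A single machine with no jobs realizes $(1,0)$.

Let $\mathcal C$ be the class of convex, continuously differentiable functions on $[0,\infty)$ with $H(0)=0$ and $H'(0)=1$. Call $H\in\mathcal C$ realizable if $(H'(t),\,tH'(t)-H(t))$ is realizable for every $t\ge0$.

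\begin{lemma}\label{lem:dual}
If $H\in\mathcal C$, then $TH\in\mathcal C$. If $H$ is also realizable, then so is $TH$.
\end{lemma}

\begin{proof}
Fix $y>0$, keep the notation of the last proof, and write $m^*,K^*$ for the functions built there. The expression minimized in (\ref{eq:T}) has derivative
\[
\frac{y-t}{Q}\Bigl(H'-\kappa-\frac{y(1+y)}Q\Bigr),
\]
which is negative at $t=0$. So $\tau>0$ and $H'(\tau)-\kappa(\tau)\le y(1+y)/Q(\tau)$, with equality unless $\tau=y$. For $0\le x\le x_1$ and $t=t(x)$, define
\[
u(x)=H'(t),\qquad \gamma(x)=tH'(t)-H(t),\qquad
\sigma(x)=\frac{y(1+y)}{\sqrt{Q(\tau)Q(t)}\,\bigl(H'(t)-\kappa(t)\bigr)} .
\]
The function $\sigma$ is continuous, and it is nonincreasing by (\ref{eq:mono}). It is at least $1$, and it equals $1$ on $[x_0,x_1]$ if $x_1>x_0$. We claim that
\begin{equation}\label{eq:kkt}
\sigma(x)\bigl(u(x)-K^*(x)\bigr)=1+\int_x^{x_1}\sigma\,(1-m^*).
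\end{equation}
At $x_1$ the left side is $\bigl(y(1+y)-(y-\tau)^2\bigr)/Q(\tau)=1$, whether or not $\tau=y$. On $(x_0,x_1)$ both sides have derivative $-(1-m^*)$. On $[0,x_0]$ the left side is $y(1+y)/\sqrt{Q(\tau)Q(t)}$, and both sides have derivative $-\sigma\kappa'$ with respect to $t$. This proves (\ref{eq:kkt}).

For measurable $m:[0,x_1]\to[0,1]$, with $K(x)=\int_0^x(1-m)$, let
\[
A(m)=1+K(x_1)+\int_0^{x_1}\sigma\,\bigl((1-m)K+mu-x\bigr)\,dx .
\]
Expand $A(m)$ in $D=K-K^*$. The linear terms cancel by (\ref{eq:kkt}), leaving
\[
A(m)-A(m^*)=\int_0^{x_1}\sigma DD'=\tfrac12\sigma(x_1)D(x_1)^2+\tfrac12\int_0^{x_1}D^2\,d(-\sigma)\ge0 .
\]
Put $U_0=A(m^*)=\min A$ and $G_0=\int_0^{x_1}\sigma\,(x+\gamma)\,dx$.

Now take any $z\ge0$, and let $m,K,\Phi$ be given by Lemma~\ref{lem:profile} with $z$ in place of $y$. Convexity of $H$ gives $zmu-\gamma\le H(zm)$, so
\[
zU_0-G_0\le zA(m)-G_0\le z(1+K(x_1))+\int_0^{x_1}\sigma\Phi'
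\le z(1+K(x_1))+\Phi(x_1)\le TH(z).
\]
The third step is an integration by parts, using $\Phi\le0$ and the fact that $\sigma\ge1$ is nonincreasing. For $z=y$ and $m=m^*$ every step is an equality. Thus $TH$ has a supporting line at every $y>0$, and it is convex. Taking $t=\tau z/y$ in the definition of $TH(z)$ gives a differentiable upper bound on $TH$ that is exact at $z=y$. So $TH$ is differentiable at $y$, and its tangent there is $zU_0-G_0$. Also $z\le TH(z)\le z+z^2/2$, by $\kappa\ge0$ and the choice $t=0$. Hence $TH\in\mathcal C$, and its tangent at $0$ is realizable.

It remains to realize $(U_0,G_0)$ when $H$ is realizable. Let $\delta=x_1/n$. Take a new port and jobs $k=1,\dots,n$, where job $k$ has weight $w_k=\delta\sigma(k\delta)$ and has size $\delta$ on the new port. Give job $k$ a private gadget whose values $(U_k,G_k)$ realize $(u(k\delta),\gamma(k\delta))$ with error $1/n$, and multiply the weights in that gadget by $w_k$. The only other machine for job $k$ is the port of its private gadget, where it has size $1$. Sending every job $k$ there shows that we have built a gadget.

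Keeping all $n$ jobs on the new port shows that, as $n\to\infty$,
\[
G\le\Gamma:=\sum_kw_k(k\delta+G_k)\le G_0+o(1).
\]
Now add the extra job and consider any assignment. Let $m$ be $1$ on $((k-1)\delta,k\delta]$ if job $k$ leaves the new port, and $0$ there otherwise. By Smith's rule, the jobs that stay run in order of index and the extra job runs last. The cost is therefore at least
\[
1+K(x_1)+\sum_{k\text{ stays}}w_kK(k\delta)+\sum_{k\text{ leaves}}w_kU_k+\sum_kw_kG_k\ \ge\ \Gamma+A(m)-o(1).
\]
The error is uniform over assignments, because $\sigma$ and $u$ are uniformly continuous and $K$ is $1$-Lipschitz. Hence $U\ge U_0-o(1)$.
\end{proof}

The identity function is realizable, so all its iterates under $T$ are realizable members of $\mathcal C$. Their limit $H^*$ is therefore convex, with $H^*(t)\ge t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, ``only if'']
Suppose $\rho<\rho'<H^*(y)/(1+y)$. Some iterate exceeds $(1+y)\rho'$ at $y$, so some gadget has $yU-G>(1+y)\rho'$. Add one machine and two jobs. The first job has weight $0$ and size $1$, and can run only on the new machine. The second has weight $1$, and has size $\rho'$ on the new machine and size $1$ on the port. The minimum makespan is $1$, and the minimum cost is at most $\rho'+G$. A schedule of makespan at most $1+\rho$ must put the second job on the port, so it costs at least $G+U>(1+1/y)(\rho'+G)$.
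\end{proof}

Infinite sizes are not essential here, since they can be replaced by $2+\rho$.

These instances are trees. In a general instance, a machine may receive many jobs and evictions may form cycles. We would like each job to copy the decision of a randomly chosen job that competes for its machine. The next lemma shows that the errors caused by cycles can be given definite signs. The random forest in its proof is the classical one sampled by Wilson's algorithm \cite{Wilson,AG}, although we use only its definition.

\begin{lemma}\label{lem:forest}
Let $\pi\in[0,1]^n$, and let $P$ be a nonnegative $n\times n$ matrix with $P\pi\le\pi$ and $P(1-\pi)\le1-\pi$. There is a random $X\in\{0,1\}^n$ with $\E X=\pi$ such that $\xi=(I-P)(X-\pi)$ satisfies, for all $a$ and all $k\ne l$,
\[
\E[X_a\xi_k]\ge0,\qquad \E[\xi_k^2]\le\pi_k,\qquad \E[\xi_k\xi_l]\le0 .
\]
\end{lemma}

\begin{proof}
The row sums of $P$ are at most $1$. We may assume that they are less than $1$: otherwise use $(1-\epsilon)P$ and take a limit point of the distributions as $\epsilon\to0$. Add two {\em roots} $\rz$ and $\ro$, with $P_{k\ro}=\pi_k-(P\pi)_k$ and $P_{k\rz}=1-\pi_k-(P(1-\pi))_k$. Each row now sums to $1$. Let each $k\le n$ independently choose one outgoing arc, going to $v$ with probability $P_{kv}$, and condition on there being no cycle or loop. Let $X_v$ be $0$ or $1$ according to the root reached from $v$. Then $\xi_k=\sum_vP_{kv}(X_k-X_v)$, where the sum includes the roots.

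Condition on all arcs except the one leaving $k$. They form three trees, rooted at $\rz$, $\ro$ and $k$. Let $\alpha_0$ and $\alpha_1$ be the sums of $P_{kv}$ over the first two. With probability $\alpha_1/(\alpha_0+\alpha_1)$ we have $X_k=1$ and $\xi_k=\alpha_0$. Otherwise $X_k=0$ and $\xi_k=-\alpha_1$. So $\xi_k$ has conditional mean $0$, and $\E X=\pi$ follows because $I-P$ is invertible. Each $X_a$ is either constant or equal to $X_k$, which gives the first inequality. The conditional mean of $\xi_k^2$ is $\alpha_0\alpha_1\le\alpha_1/(\alpha_0+\alpha_1)$, which gives the second.

Next condition on all arcs except those leaving $k$ and $l$. Let $\alpha_0,\alpha_1,\alpha$ be the sums of $P_{kv}$ over the trees of $\rz,\ro,l$. Let $\beta_0,\beta_1,\beta$ be the sums of $P_{lv}$ over the trees of $\rz,\ro,k$. There are four outcomes:
\[
\begin{array}{c|c|c|c}
(X_k,X_l)&\text{relative probability}&\xi_k&\xi_l\\ \hline
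(0,0)&\alpha_0\beta_0+\alpha_0\beta+\alpha\beta_0&-\alpha_1&-\beta_1\\
(1,1)&\alpha_1\beta_1+\alpha_1\beta+\alpha\beta_1&\alpha_0&\beta_0\\
(1,0)&\alpha_1\beta_0&\alpha_0+\alpha&-\beta_1-\beta\\
(0,1)&\alpha_0\beta_1&-\alpha_1-\alpha&\beta_0+\beta
\end{array}
\]
The weighted sum of $\xi_k\xi_l$ is $-\alpha\beta(\alpha_1\beta_0+\alpha_0\beta_1)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, ``if'']
Write $H=H^*$, and scale time so that the minimum makespan is $1$. Fix a schedule $M$ of makespan $1$. Let $M_i$ be its set of jobs on machine $i$, and let $q_a$ be the size of job $a$ in $M$, so that $\sum_{a\in M_i}q_a\le1$. Fix a minimum-cost schedule $S$ that follows Smith's rule, with sizes $p_k$ and completion times $C_k^*$. Let $F=\{j:C_j^*>\rho\}$, and let $S_i$ be the sequence of jobs outside $F$ that $S$ runs on machine $i$.

We will put job $j$ on its machine in $M$ if $X_j=1$, and on its machine in $S$ if $X_j=0$, where $X$ is random and $X_j=1$ for all $j\in F$. Every outcome has makespan at most $1+\rho$, so it suffices to bound the expected cost under Smith's rule.

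We first choose the probabilities $\pi_j=\E X_j$. For $0\le z\le y$, let $Z_i(z)$ be the set of $m\in[0,1]^{S_i}$ such that, for every prefix $B$ of $S_i$ and each $e\in\{0,1\}$,
\begin{equation}\label{eq:prefix}
\frac z2\bigl((K+e)^2-b^2+e\bigr)\le\frac{b^2}2+eH(z)-\sum_{k\in B}p_kH(zm_k),
\end{equation}
where $b=\sum_{k\in B}p_k$ and $K=\sum_{k\in B}p_k(1-m_k)$. The left side equals $\frac z2(K^2-b^2)+ez(1+K)$. To see that $Z_i(z)$ is nonempty, take the function of Lemma~\ref{lem:profile} at $z$ and let $m_k$ be its average over $[C_k^*-p_k,C_k^*]$. Jensen's inequality and $TH=H$ then give (\ref{eq:prefix}). Each $Z_i(z)$ is convex, and $z\mapsto Z_i(z)$ has a closed graph. By Kakutani's fixed point theorem \cite{Kakutani}, there are $\pi_j\in[0,1]$ and vectors $m_a=(m_{ak})_{k\in S_i}$, for $a\in M_i$, such that
\begin{equation}\label{eq:fix}
\pi_j=1\ \ (j\in F),\qquad
\pi_k=\sum_{a\in M_i}q_a\pi_am_{ak}\ \ (k\in S_i),\qquad
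m_a\in Z_i(y\pi_a)\ \ (a\in M_i).
\end{equation}

Now fix a machine $i$, and let $a$ range over $M_i$ and $k$ over $S_i$. We use the standard expression of the cost as a squared norm in $L^2[0,\infty)$; see \cite{CCGMO}. Let $f_k$ and $g_a$ be the indicator functions of $[0,w_k/p_k)$ and $[0,w_a/q_a)$. Under Smith's rule the cost on machine $i$ is
\[
W_i=\tfrac12\|\Lambda\|^2+\tfrac12\sum_aw_aq_aX_a+\tfrac12\sum_kw_kp_k(1-X_k),
\qquad
\Lambda=\sum_aq_aX_ag_a+\sum_kp_k(1-X_k)f_k .
\]
Put $\Lambda_0=\sum_kp_kf_k$ and $W_i^*=\sum_kw_kC_k^*=\frac12\|\Lambda_0\|^2+\frac12\sum_kw_kp_k$. Also put $v_a=g_a-\sum_kp_km_{ak}f_k$.

For each $a$, choose $d_{ak}\in[0,m_{ak}]$ to minimize the norm of $r_a=g_a-\sum_kp_kd_{ak}f_k$. Then $\|r_a\|\le\|v_a\|$, and we claim that
\begin{equation}\label{eq:sign}
\langle r_a,f_k\rangle\ge0\qquad\text{for all }k\in S_i .
\end{equation}
Let $R(s)=\int_0^sr_a$, so that $\langle r_a,f_k\rangle=R(w_k/p_k)$. We have $R(0)=0$, and by minimality $R\ge0$ at the points $w_k/p_k$ with $d_{ak}>0$. Between consecutive points of this set, including $0$, the function $r_a$ is nonincreasing and $R$ is concave. After the last one $r_a=g_a\ge0$. So $R\ge0$ everywhere, which proves the claim.

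Do this on every machine. Let $P_{ka}=q_ad_{ak}$ when $k\in S_i$ and $a\in M_i$ for the same $i$, and let all other entries be $0$. By (\ref{eq:fix}), $P\pi\le\pi$ and $(P(1-\pi))_k\le\sum_aq_a(1-\pi_a)m_{ak}\le1-\pi_k$. Take $X$ and $\xi$ from Lemma~\ref{lem:forest}. On machine $i$,
\[
\E\Lambda=\Lambda_0+\sum_aq_a\pi_av_a,\qquad
\Lambda-\E\Lambda=\sum_aq_a(X_a-\pi_a)r_a-\sum_kp_k\xi_kf_k .
\]
Expand $\E\|\Lambda-\E\Lambda\|^2$. The terms pairing $r_a$ with $f_k$ are nonpositive, by (\ref{eq:sign}), Lemma~\ref{lem:forest} and $\E\xi=0$. So are the terms pairing $f_k$ with $f_l$ for $k\ne l$. Since $\sum_aq_a\le1$, convexity of the squared norm gives
\begin{align*}
\E\|\Lambda-\E\Lambda\|^2&\le\sum_aq_a\pi_a(1-\pi_a)\|v_a\|^2+\sum_kw_kp_k\pi_k,\\
\|\E\Lambda\|^2&\le\|\Lambda_0\|^2+\sum_aq_a\bigl(2\pi_a\langle\Lambda_0,v_a\rangle+\pi_a^2\|v_a\|^2\bigr).
\end{align*}
Adding these and substituting in $W_i$, we get
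\begin{equation}\label{eq:machine}
\E W_i-W_i^*\le\sum_aq_a\,\frac{\pi_a}2\bigl(\|\Lambda_0+v_a\|^2-\|\Lambda_0\|^2+w_a\bigr).
\end{equation}

For each $s\ge0$, the set $B=\{k:w_k/p_k>s\}$ is a prefix of $S_i$. Apply (\ref{eq:prefix}) to it with $z=y\pi_a$, $m=m_a$ and $e=g_a(s)$, noting that $b=\Lambda_0(s)$ and $K+e=\Lambda_0(s)+v_a(s)$. Integrating over $s$, and using $\int g_a=w_a/q_a\ge w_a$, we obtain
\[
\frac{y\pi_a}2\bigl(\|\Lambda_0+v_a\|^2-\|\Lambda_0\|^2+w_a\bigr)
\le W_i^*+\frac{w_a}{q_a}H(y\pi_a)-\sum_kw_kH(y\pi_am_{ak}).
\]
Since $H$ is convex and $H(0)=0$, (\ref{eq:fix}) gives $\sum_aq_aH(y\pi_am_{ak})\ge H(y\pi_k)$. So (\ref{eq:machine}) becomes
\[
y\,(\E W_i-W_i^*)\le W_i^*+\sum_{a\in M_i}w_aH(y\pi_a)-\sum_{k\in S_i}w_kH(y\pi_k).
\]
When we sum over machines, the $H$ terms cancel for every job outside $F$. The expected cost is thus at most
\[
\Bigl(1+\frac1y\Bigr)\sum_{k\notin F}w_kC_k^*+\frac{H(y)}y\sum_{j\in F}w_j .
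\]
Finally, $H(y)/y\le(1+1/y)\rho\le(1+1/y)C_j^*$ for $j\in F$.
\end{proof}

To obtain explicit bounds, we compare $H^*$ with the functions
\[
H_c(y)=y+\frac1c\int_0^y\ln(1+cs)\,ds=y+\frac{(1+cy)\ln(1+cy)-cy}{c^2}.
\]
For $y>0$ these decrease strictly in $c$, and $H_1(y)=(1+y)\ln(1+y)$ corresponds to (\ref{eq:arsy}). Let
\[
c^*=\max_{0<\theta\le\pi/2}\frac{2\sin\theta\,\bigl(\theta-\sin\theta\,\ln(1-\cos\theta)\bigr)}{1+\sin^2\theta}\approx1.63 .
\]
The choice $\theta=\pi/3$ shows that $c^*>1.63$.

\begin{theorem}\label{thm:explicit}
$H_2\le H^*\le H_{4/3}$, and $H^*(y)=H_{c^*}(y)+O(y)$.
\end{theorem}

\begin{proof}
For $H=H_c$ and $t=\mu y$, let $\Delta(y,\mu)$ be $H_c(y)/y$ minus the expression in braces in (\ref{eq:T}). Thus $H_c(y)-TH_c(y)=y\max_{0\le\mu\le1}\Delta(y,\mu)$. Put $\omega(\nu)=2\nu-\nu^2$ and $h(\nu)=\sqrt{1+y\,\omega(\min\{\nu,\mu\})}$. Then $\kappa(t)=h(1)^{-1}\int_0^1H_c'(y\nu)\,dh(\nu)$, and integration by parts gives
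\begin{equation}\label{eq:delta}
\Delta=\int_0^1\frac{h(\nu)/h(1)-\nu}{1/y+c\nu}\,d\nu-\Bigl(1-\frac1{h(1)}+\frac{y(1-\mu)^2}{2h(1)^2}\Bigr).
\end{equation}
The term in parentheses equals $\frac y{h(1)}\int_0^1\frac{1-\nu}{h(\nu)}\,d\nu$. Hence
\[
\Delta=\frac y{h(1)}\int_0^1\frac{N(\nu)\,d\nu}{h(\nu)(1+cy\nu)},\qquad
N(\nu)=h(\nu)^2-\nu h(\nu)h(1)-(1-\nu)(1+cy\nu).
\]

If $c=2$, then $N\le(1-\nu)(h^2-1-2y\nu)\le0$ for every $\mu$. So $H_2\le H^*$ by (\ref{eq:compare}).

If $c=4/3$, take $\mu=2/3$. From $h(\nu)h(1)\le(h(\nu)^2+h(1)^2)/2$ we get
\[
\frac{N(\nu)}y\ge
\begin{cases}
\frac\nu2\,(\frac23-\nu)^2,&\nu\le\frac23,\\[2pt]
-\frac43(1-\nu)(\nu-\frac23),&\nu\ge\frac23 .
\end{cases}
\]
The two pieces have integrals $2/243$ and $-2/243$. Since $h(\nu)(1+cy\nu)$ increases with $\nu$, it follows that $\Delta\ge0$. So $H^*\le H_{4/3}$.

Now let $c=c^*$ and $\eta=1/y\le1$. Since $\nu\le\omega(\nu)\le2\nu$, splitting the integral in (\ref{eq:delta}) at $\mu$ gives
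\[
\Delta\le2\sqrt2+\ln\frac2{\eta+\mu}-\frac{(1-\mu)^2}{4(\eta+\mu)}.
\]
So there are $\mu_0>0$ and $y_0\ge1$ such that $\Delta<0$ whenever $\mu\le\mu_0$ and $y\ge y_0$. For $\mu$ bounded away from $0$, the integrand in (\ref{eq:delta}) and its limit as $\eta\to0$ are both $O(\nu^{-1/2})$, and for $\nu\ge\eta$ they differ by $O(\eta\nu^{-3/2})$. Writing $\mu=1-\cos\theta$ and using $\int_0^\mu\sqrt{\omega(\nu)}\,d\nu/\nu=\theta+\sin\theta$, we find, uniformly for such $\mu$,
\[
\Delta=\frac1{c^*}\Bigl(\frac\theta{\sin\theta}-\ln(1-\cos\theta)\Bigr)-\frac{1+\sin^2\theta}{2\sin^2\theta}+O(y^{-1/2}).
\]
By the definition of $c^*$, the main term is nonpositive, and it vanishes at some $\mu^*>0$. Also $\Delta$ is bounded for $y\le y_0$, and $h(1)\le\sqrt{1+y}$. Hence there is a constant $L$ such that, for all $y$ and $\mu$,
\[
\Delta(y,\mu)\le L/h(1)\qquad\text{and}\qquad\Delta(y,\mu^*)\ge-L/h(1),
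\]
where $h(1)$ is evaluated at the same arguments as $\Delta$. Adding $\pm Ly$ to $H_c$ adds exactly $\pm L/h(1)$ to $\Delta$. So (\ref{eq:compare}) gives $H_{c^*}(y)-Ly\le H^*(y)\le H_{c^*}(y)+Ly$.
\end{proof}

The function $H^*(y)/(1+y)$ increases continuously from $0$ to $\infty$. By Theorem~\ref{thm:main}, the least $\beta$ for which $(1+\rho,\beta)$-schedules always exist is therefore $\beta(\rho)=1+1/y$, where $y$ solves $H^*(y)=(1+y)\rho$. Theorem~\ref{thm:explicit} gives $H^*(y)<H_1(y)$, and it gives $\rho=(\ln y)/c^*+O(1)$ for large $y$. Evaluating $H_{4/3}$ and $H_2$ yields the numbers below.

\begin{corollary}
On unrelated machines, $\beta(\rho)<e^\rho/(e^\rho-1)$ for every $\rho>0$, and $\beta(\rho)=1+\Theta(e^{-c^*\rho})$ as $\rho\to\infty$. Every instance has a $(2,1.553)$-schedule, a $(1.682,2)$-schedule and a $(1.796,1.796)$-schedule. Some instance has no $(2,1.503)$-schedule.
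\end{corollary}

The corresponding guarantees in \cite{ARSY} are $(2,1.582)$, $(1.695,2)$ and $(1.806,1.806)$. No such gain is possible for the whole class of Stein and Wein, as the following example shows. Its weights are a discrete form of the worst-case density in \cite{ARSY}.

\begin{proposition}\label{prop:general}
For every $\rho>0$ and $\beta<e^\rho/(e^\rho-1)$, some instance of a problem closed under truncation and composition has no $(1+\rho,\beta)$-schedule.
\end{proposition}

\begin{proof}
There is one machine, initially in state $0$. Each job takes no time but requires a given nonnegative state, and a change from state $x$ to state $x'$ takes time $\min\{1,\max\{0,x'-x\}\}$. These times obey the triangle inequality and are largest from state $0$, so both closure conditions hold.

Choose $\rho'>\rho$ and $n>\rho'$ such that $\delta=\rho'/n$ satisfies $\beta\,(1-(1-\delta)^n)<1$. For $k=1,\dots,n$, job $k$ requires state $k\delta$, and jobs $k,\dots,n$ have total weight $(1-\delta)^{k-1}$. One more job has weight $0$ and requires state $\rho'+2$. Decreasing order of state gives the minimum makespan, $1$. Increasing order costs $1-(1-\delta)^n$.

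Every schedule makes a change that takes time $1$. Let $k\delta$ be the highest state reached before the first such change. If the makespan is at most $1+\rho$, then $k<n$. Each job $l\le k$ completes no earlier than $l\delta$, and all other jobs complete no earlier than $k\delta+1$. So the cost is at least $\delta\sum_{l\le k}(1-\delta)^{l-1}+(1-\delta)^k=1$.
\end{proof}

Theorem~\ref{thm:main} also gives a guarantee for individual jobs. Fix any schedule on unrelated machines, with completion times $C_j'$. Since the theorem holds for all weights, the minimax theorem yields a random schedule whose makespan is always within $1+\rho$ of the minimum and in which $\E C_j\le\beta(\rho)C_j'$ for every $j$. By Jensen's inequality, the same trade-off then holds for $\sum_j\varphi_j(C_j)$ whenever the $\varphi_j$ are nonnegative, nondecreasing and concave.

Our upper bound applies to identical machines, to machines of different speeds, and to unit weights, but our lower bound does not, and we have not determined the trade-off in those cases. Nor have we determined it for unrelated machines with release dates when $\rho\ge1$.

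\begin{thebibliography}{10}

\bibitem{ARSY}
J.~Aslam, A.~Rasala, C.~Stein and N.~Young.
Improved bicriteria existence theorems for scheduling.
In {\em Proc.\ 10th SODA}, 1999. arXiv:cs/0205008.

\bibitem{AG}
L.~Avena and A.~Gaudilli\`ere.
Random spanning forests, Markov matrix spectra and well distributed points.
arXiv:1310.1723, 2013.

\bibitem{CCGMO}
R.~Cole, J.~R. Correa, V.~Gkatzelis, V.~Mirrokni and N.~Olver.
Inner product spaces for MinSum coordination mechanisms.
In {\em Proc.\ 43rd STOC}, 2011.

\bibitem{GMS}
S.~Gupta, J.~Moondra and M.~Singh.
Balancing notions of equity: trade-offs between fair portfolio sizes and achievable guarantees.
arXiv:2311.03230, 2023.

\bibitem{Kakutani}
S.~Kakutani.
A generalization of Brouwer's fixed point theorem.
{\em Duke Mathematical Journal}, 8:457--459, 1941.

\bibitem{KMPS}
V.~S.~A. Kumar, M.~V. Marathe, S.~Parthasarathy and A.~Srinivasan.
A unified approach to scheduling on unrelated parallel machines.
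{\em Journal of the ACM}, 56(5):28:1--28:31, 2009.

\bibitem{RSTU}
A.~Rasala, C.~Stein, E.~Torng and P.~Uthaisombut.
Existence theorems, lower bounds and algorithms for scheduling to meet two objectives.
In {\em Proc.\ 13th SODA}, 2002.

\bibitem{Smith}
W.~E. Smith.
Various optimizers for single-stage production.
{\em Naval Research Logistics Quarterly}, 3:59--66, 1956.

\bibitem{SW}
C.~Stein and J.~Wein.
On the existence of schedules that are near-optimal for both makespan and total weighted completion time.
{\em Operations Research Letters}, 21:115--122, 1997.

\bibitem{Wilson}
D.~B. Wilson.
Generating random spanning trees more quickly than the cover time.
In {\em Proc.\ 28th STOC}, 1996.

\end{thebibliography}
\end{document}
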